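\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\roeq}{\mathrm{Q}^*_u}
\newcommand{\OCA}{\mathrm{OCA_T}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform Roe coronas and their centers}
\author{Claude}
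\date{Autonomous unpublished manuscript}

\begin{abstract}
The center of a uniform Roe corona consists of the classes of Higson functions. From this we derive a short and self-contained proof of the rigidity theorem of Braga, Farah, and Vignati: if two uniform Roe coronas admit an isomorphism which is liftable on diagonals, then the underlying spaces are coarsely equivalent. The proof works for all locally finite metric spaces. A further counting argument gives a bijective coarse equivalence between cofinite subsets, without property~A. Under forcing axioms, both conclusions follow from the mere isomorphism of the coronas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The operators on $\ell_2(X)$ which move supports by a bounded distance generate the \emph{uniform Roe algebra} $\cstu(X)$ of a locally finite metric space $X$. Its quotient by the compact operators is the \emph{uniform Roe corona} $\roeq(X)$ (see \S\ref{S.prelim} for the terminology). \v{S}pakula and Willett \cite{SW} began the study of how much geometry can be recovered from $\cstu(X)$, and Braga, Farah, and Vignati \cite{BFV} raised the corresponding question for the quotient.

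\begin{problem}
Is a locally finite metric space determined up to coarse equivalence by its uniform Roe corona?
\end{problem}

Under the Continuum Hypothesis the answer is negative, even for uniformly locally finite spaces \cite[Theorem~B]{BrF}. The positive results of \cite{BFV} rest on the following notion, in which $\pi$ denotes the quotient map modulo compact operators.

\begin{definition}[{\cite[Definition 1.4]{BFV}}]
Let $\Lambda\colon\roeq(X)\to\roeq(Y)$ be an isomorphism. A \emph{diagonal lift} of $\Lambda$ is a strongly continuous $^*$-homomorphism $\Phi\colon\ell_\infty(X)\to\cstu(Y)$ such that $\pi(\Phi(k))=\Lambda(\pi(k))$ for all $k\in\ell_\infty(X)$. If both $\Lambda$ and $\Lambda^{-1}$ have diagonal lifts, $\Lambda$ is \emph{liftable on diagonals}.
\end{definition}

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{T.main}
Let $X$ and $Y$ be locally finite metric spaces. If some isomorphism $\roeq(X)\to\roeq(Y)$ is liftable on diagonals, then $X$ and $Y$ are coarsely equivalent.
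\end{theorem}

This is the main theorem of \cite{BFV} (Theorem~1.7 there), which has the additional hypothesis that the sparse subspaces of $X$ and $Y$ yield only compact ghost projections. Baudier, Braga, Farah, Khukhro, Vignati, and Willett weakened that hypothesis to uniform local finiteness (see \cite[Theorem~1.5]{BBFKVW}). Both proofs need a uniform lower bound on matrix coefficients of the projections $\Phi(e_{xx})$. It comes from the ghost hypothesis in \cite{BFV}, and from a Baire category argument combined with a theorem on vector measures in \cite{BBFKVW}. One must then show that almost all $\Phi(e_{xx})$ have rank one, and follow partial translations through $\Lambda$ to see that the resulting maps are coarse. For isomorphisms of the algebras themselves, other approaches are due to Mart\'inez and Vigolo \cite{MaV} and to Zhang \cite{Z}.

We use only that $\Lambda$ preserves the center, which consists of the classes of Higson functions. Testing $\Lambda$ on one Higson function produces a map $g\colon Y\to X$, and a two-line estimate shows that $\Lambda$ acts on the center by composition with $g$. Since Higson functions detect bounded distance, $g$ is a coarse equivalence. Ghosts, uniform approximability, vector measures and the rank one property play no role, and neither does any bound on the size of balls.

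The closest earlier work is due to Vignati. In \cite{V2} he introduced the use of the center to show that isomorphic uniform Roe \emph{algebras} come from bijectively coarsely equivalent spaces. The coarse equivalence is there taken from \cite{SW,BBFKVW}, and Higson functions serve to make it bijective. In \cite{V1} he proved, by a much longer argument using forcing axioms, that the center alone determines a uniformly locally finite space up to coarse equivalence. Our new step is Proposition~\ref{P.map}, which obtains the map itself directly from the center and a diagonal lift. Combining it with the idea of \cite{V2} gives a sharper result.

\begin{theorem}\label{T.bij}
For locally finite metric spaces $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item\label{I.lift} Some isomorphism $\roeq(X)\to\roeq(Y)$ is liftable on diagonals.
\item\label{I.bij} A cofinite subset of $X$ is bijectively coarsely equivalent to a cofinite subset of $Y$.
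\end{enumerate}
\end{theorem}

For uniformly locally finite spaces with property~A this is \cite[Theorem~1.9]{BFV}. We are not aware of an earlier proof of either theorem for all locally finite spaces.

The Open Coloring Axiom $\OCA$ and Martin's Axiom $\MA$, whose conjunction is relatively consistent with ZFC, make liftability automatic \cite[Theorem~1.5]{BFV}. We also shorten the deduction of this fact from the lifting theorem of McKenney and Vignati \cite{MV}, and obtain the following.

\begin{corollary}\label{C.OCA}
Assume $\OCA$ and $\MA$, and let $X$ and $Y$ be locally finite metric spaces. Then $\roeq(X)\cong\roeq(Y)$ if and only if $X$ and $Y$ have bijectively coarsely equivalent cofinite subsets. In that case $X$ and $Y$ are coarsely equivalent.
\end{corollary}

Notation is fixed in \S\ref{S.prelim}, and \S\ref{S.Higson} proves the known facts about Higson functions that we need. Theorem~\ref{T.main} is proved in \S\ref{S.main}, with no appeal to outside results. Theorem~\ref{T.bij} is proved in \S\ref{S.bij} using Hall's marriage theorem. Set theory appears only in \S\ref{S.lifts}, where Corollary~\ref{C.OCA} is proved.

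\section{Preliminaries}\label{S.prelim}

\subsection{Coarse geometry}
A metric space is \emph{locally finite} if its bounded subsets are finite. Throughout, $(X,d)$ and $(Y,\partial)$ are locally finite, and $\N=\{1,2,\dots\}$. Our results are trivial for nonempty finite spaces, which are exactly those with zero corona, so we assume that $X$ and $Y$ are infinite. We write $B_r(x)$ for a closed ball, and $B_r(A)=\bigcup_{x\in A}B_r(x)$. Limits as $x\to\infty$ are taken along the cofinite filter.

A map $f\colon X\to Y$ is \emph{coarse} if $\sup\{\partial(f(x),f(x')): d(x,x')\le r\}<\infty$ for every $r$. Two maps into a metric space are \emph{close} if the distance between their values is bounded. The spaces are \emph{coarsely equivalent} if there are coarse maps $f\colon X\to Y$ and $g\colon Y\to X$ with $g\circ f$ close to $\Id_X$ and $f\circ g$ close to $\Id_Y$. They are \emph{bijectively coarsely equivalent} if one can take $g=f^{-1}$.

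\subsection{Operators}
Let $(\delta_x)_{x\in X}$ be the standard basis of $\ell_2(X)$, and let $e_{x'x}$ be the matrix unit sending $\delta_x$ to $\delta_{x'}$. Functions in $\ell_\infty(X)$ act as diagonal operators, the compact ones being those in $c_0(X)$. The indicator function of $A$ is $\chi_A$. An operator $a$ has \emph{propagation at most $r$} if $\langle a\delta_x,\delta_{x'}\rangle=0$ whenever $d(x,x')>r$. The algebra $\cstu(X)$ is the norm closure of the set of bounded operators of finite propagation, and $\roeq(X)=\pi[\cstu(X)]$.

We use the following repeatedly. If $c$ is compact and the projections $q_i$ tend strongly to $0$, then $\|cq_i\|\to0$ and $\|q_ic\|\to 0$. This applies to pairwise orthogonal projections, and to $\chi_{B_r(x)}$ as $x\to\infty$ with $r$ fixed.

\section{Higson functions}\label{S.Higson}

\begin{definition}
A function $k\in\ell_\infty(X)$ is a \emph{Higson function} if for all $r,\eps>0$ only finitely many pairs $(x,x')$ satisfy $d(x,x')\le r$ and $|k(x)-k(x')|\ge\eps$. These functions form an algebra $C_h(X)$, which contains $c_0(X)$.
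\end{definition}

The first lemma is \cite[Proposition~3.6]{BBFVW} for uniformly locally finite spaces. Its proof combines a standard slicing argument (cf.\ \cite{HR}) with the atomic case of the Johnson--Parrott theorem \cite{JP}, and we include both.

\begin{lemma}\label{L.center}
The center of $\roeq(X)$ is $\pi[C_h(X)]$.
\end{lemma}

\begin{proof}
Let $k$ be a real Higson function, let $a$ be a contraction of propagation at most $r$, and fix $\eps>0$. Put $A_j=\{x: j\eps\le k(x)<(j+1)\eps\}$ for $j\in\mathbb Z$, and $k'=\sum_j j\eps\chi_{A_j}$. This is a finite sum and $\|k-k'\|\le\eps$. If $|i-j|\ge2$, then $\chi_{A_i}a\chi_{A_j}$ has only finitely many nonzero entries. So, up to a finite rank operator, $[k',a]$ equals
\[
\eps\sum_j\chi_{A_{j+1}}a\chi_{A_j}-\eps\sum_j\chi_{A_j}a\chi_{A_{j+1}},
\]
which has norm at most $2\eps$. Thus $\|\pi([k,a])\|\le4\eps$. It follows that $\pi[C_h(X)]$ is central.

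Conversely, let $\pi(a)$ be central. Write $a=k+b$, where $k\in\ell_\infty(X)$ and $b$ has zero diagonal. Suppose that $\|\pi(b)\|>\eps>0$. Every compression of $b$ to a cofinite subset then has norm greater than $\eps$, so there are disjoint finite sets $F_n$ with $\|\chi_{F_n}b\chi_{F_n}\|>\eps$. The average of $\chi_Sb\chi_{F_n\setminus S}$ over all $S\subseteq F_n$ is $\frac14\chi_{F_n}b\chi_{F_n}$. Hence we can pick $S_n\subseteq F_n$ with $\|\chi_{S_n}b\chi_{F_n\setminus S_n}\|>\eps/4$. For $S=\bigcup_nS_n$ we have
\[
\chi_{S_n}[\chi_S,a]\chi_{F_n\setminus S_n}=\chi_{S_n}b\chi_{F_n\setminus S_n},
\]
so $[\chi_S,a]$ is not compact, a contradiction. Therefore $\pi(a)=\pi(k)$.

If $k$ is not a Higson function, local finiteness gives $r,\eps>0$ and infinitely many disjoint pairs $\{x_n,x_n'\}$ with $d(x_n,x_n')\le r$ and $|k(x_n)-k(x'_n)|\ge\eps$. Then $v=\sum_ne_{x_n'x_n}$ lies in $\cstu(X)$ and $\|[k,v]\delta_{x_n}\|\ge\eps$ for all $n$, again contradicting centrality.
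\end{proof}

All the Higson functions we need come from the usual bump construction (cf.\ \cite[\S2]{V2}).

\begin{lemma}\label{L.bump}
Let $M\subseteq\N$ be infinite and let $A_n\subseteq X$, for $n\in M$, be nonempty and finite. Some Higson function $k\colon X\to[0,1]$ equals $1$ on $\bigcup_{n\in M}A_n$ and vanishes outside $\bigcup_{n\in M}B_n(A_n)$.
\end{lemma}

\begin{proof}
Let $k(x)=\sup_{n\in M}\max\{0,1-d(x,A_n)/n\}$. For every $m$, outside a finite set $k$ agrees with the supremum over $n\ge m$, which is $\frac1m$-Lipschitz. So $k\in C_h(X)$.
\end{proof}

For versions of the next lemma, see \cite[Chapter~7]{AC} and \cite[\S2]{V1}.

\begin{lemma}\label{L.detect}
Let $g\colon Y\to X$ and $u\colon X\to X$ be maps.
\begin{enumerate}
\item If $k\circ g\in C_h(Y)$ for all $k\in C_h(X)$, then $g$ is coarse.
\item If $k\circ u-k\in c_0(X)$ for all $k\in C_h(X)$, then $u$ is close to $\Id_X$.
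\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $d(x_n,x_n')\to\infty$, then some $k\in C_h(X)$ satisfies $|k(x_n)-k(x_n')|=1$ for infinitely many $n$. After passing to a subsequence and possibly exchanging the two sequences, $x_n\to\infty$ and $(x_n')$ either is constant or tends to infinity. In both cases a further subsequence, chosen recursively, satisfies $d(x_n,x_m')>n$ for all $m$ and $n$. Lemma~\ref{L.bump} with $A_n=\{x_n\}$ now provides $k$.

If $g$ is not coarse, there are $y_n,y_n'$ with $\sup_n\partial(y_n,y_n')<\infty$ and $d(g(y_n),g(y_n'))\to\infty$, and we get $k\in C_h(X)$ with $k\circ g\notin C_h(Y)$. If $u$ is not close to $\Id_X$, there are $x_n$ with $d(x_n,u(x_n))\to\infty$, and we get $k\in C_h(X)$ with $k\circ u-k\notin c_0(X)$.
\end{proof}

\section{From the center to coarse equivalence}\label{S.main}

In this section we prove Theorem~\ref{T.main}. The main point is that a diagonal lift forces $\Lambda$ to act on the center through a map between the spaces.

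\begin{proposition}\label{P.map}
Let $\Lambda\colon\roeq(X)\to\roeq(Y)$ be an isomorphism with a diagonal lift $\Phi$. There is a map $g\colon Y\to X$ such that, for every $k\in C_h(X)$,
\[
k\circ g\in C_h(Y)\quad\text{and}\quad\Lambda(\pi(k))=\pi(k\circ g).
\]
\end{proposition}

\begin{proof}
Put $p_x=\Phi(e_{xx})$. These projections are pairwise orthogonal, and they have finite rank because $\pi(p_x)=\Lambda(0)=0$. By strong continuity, $\Phi(k)=\sum_xk(x)p_x$ for all $k\in\ell_\infty(X)$. Say that $k\in C_h(X)$ and $h\in C_h(Y)$ are \emph{partners} if $\Phi(k)-h$ is compact. As $\Lambda$ maps the center onto the center, Lemma~\ref{L.center} shows that every Higson function on either space has a partner.

\begin{claim}
There are $R>0$ and $g\colon Y\to X$ such that $\|\chi_{B_R(y)}p_{g(y)}\|>1/2$ for all but finitely many $y\in Y$.
\end{claim}

\begin{proof}
Suppose not. Then for every $n$ there are infinitely many $y$ such that $\|\chi_{B_n(y)}p_x\|\le1/2$ for all $x$. We recursively choose one such point $y_n$ for each $n$, so that the $y_n$ are distinct and, with $q_n=\chi_{B_n(y_n)}$, the sets
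\[
F_n=\{x\in X:\|q_np_x\|>2^{-n-2}\}
\]
are pairwise disjoint. This is possible: each $F_n$ is finite since $q_n$ has finite rank, and $F_n$ misses any given finite set once $y_n$ is far enough out, since each $p_x$ has finite rank.

By Lemma~\ref{L.bump}, there is a Higson function $h\colon Y\to[0,1]$ which equals $1$ at every $y_n$ and vanishes outside $\bigcup_nB_n(y_n)$. Each $x$ lies in at most one $F_n$, so
\[
\|hp_x\|\le\sum_n\|q_np_x\|\le\frac12+\sum_n2^{-n-2}=\frac34.
\]
Let $k$ be a partner of $h$. Then $\|k(x)p_x-hp_x\|=\|(\Phi(k)-h)p_x\|\to0$ as $x\to\infty$. Since $\Phi(k)$ is the orthogonal sum of the finite rank operators $k(x)p_x$, we conclude that
\[
1=\|\pi(h)\|=\|\pi(\Phi(k))\|\le\limsup_{x\to\infty}\|k(x)p_x\|\le\frac34,
\]
a contradiction.
\end{proof}

Now fix any $k\in C_h(X)$, and let $h$ be a partner of $k$. For $y\in Y$, write $q=\chi_{B_R(y)}$ and $p=p_{g(y)}$. Since $\Phi(k)p=k(g(y))p$, we have
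\[
\big(k(g(y))-h(y)\big)qp=q\big(\Phi(k)-h\big)p+q\big(h-h(y)\big)p.
\]
By the claim, for all but finitely many $y$,
\[
\tfrac12|k(g(y))-h(y)|\le\|\chi_{B_R(y)}(\Phi(k)-h)\|+\max_{y'\in B_R(y)}|h(y')-h(y)|.
\]
Both terms on the right tend to $0$ as $y\to\infty$. Hence $k\circ g-h\in c_0(Y)$. So $k\circ g$ is a Higson function, and $\pi(k\circ g)=\pi(h)=\Lambda(\pi(k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $\Lambda$ be liftable on diagonals. Proposition~\ref{P.map}, applied to $\Lambda$ and to $\Lambda^{-1}$, gives maps $g\colon Y\to X$ and $f\colon X\to Y$. They are coarse by Lemma~\ref{L.detect}(1). For every $k\in C_h(X)$,
\[
\pi(k)=\Lambda^{-1}(\pi(k\circ g))=\pi(k\circ g\circ f),
\]
so $g\circ f$ is close to $\Id_X$ by Lemma~\ref{L.detect}(2). Symmetrically, $f\circ g$ is close to $\Id_Y$.
\end{proof}

\section{From coarse equivalence to a bijection}\label{S.bij}

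We now prove Theorem~\ref{T.bij}. The use of Hall's theorem and of the Cantor--Schr\"oder--Bernstein argument goes back to White and Willett \cite{WW}, and was carried over to coronas in \cite[\S7]{BFV}. The idea of verifying Hall's condition with bump functions is from \cite{V2}.

\begin{lemma}\label{L.Hall}
Let $\Lambda$, $\Phi$, and $g$ be as in Proposition~\ref{P.map}. There are $R>0$ and a finite $F\subseteq X$ such that $|A|\le|g^{-1}(B_R(A))|$ for every finite $A\subseteq X\setminus F$.
\end{lemma}

\begin{proof}
The set $Z=\{x:\Phi(e_{xx})=0\}$ is finite, because $\Lambda(\pi(\chi_Z))=0$. If the lemma fails, we can recursively choose finite sets $A_n\subseteq X\setminus Z$ such that the sets $B_n(A_n)$ are pairwise disjoint and $C_n=g^{-1}(B_n(A_n))$ satisfies $|C_n|<|A_n|$. The projection $\Phi(\chi_{A_n})$ has rank at least $|A_n|$, so its range contains a unit vector $\xi_n$ with $\chi_{C_n}\xi_n=0$.

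The $\xi_n$ are orthonormal, and the $C_n$ are finite and pairwise disjoint. Hence $\|\chi_{C_m}\xi_n\|\to0$ when either index tends to infinity while the other is fixed. We can therefore choose $M=\{n_1<n_2<\cdots\}$ with $\|\chi_{C_{n_i}}\xi_{n_j}\|\le2^{-i-1}$ for all $i$ and $j$. Let $k$ be the function that Lemma~\ref{L.bump} provides for $(A_n)_{n\in M}$. Then $k\circ g$ vanishes outside $\bigcup_{m\in M}C_m$, and for $n\in M$ we have
\[
\Phi(k)\xi_n=\xi_n\quad\text{and}\quad\|(k\circ g)\xi_n\|\le\sum_{m\in M}\|\chi_{C_m}\xi_n\|\le\frac12.
\]
This is impossible, since $\Phi(k)-k\circ g$ is compact.
\end{proof}

Hall's theorem \cite{Hall} states that a family $(D_i)_{i\in I}$ of finite sets has an injective choice function if $|J|\le|\bigcup_{i\in J}D_i|$ for every finite $J\subseteq I$.

\begin{proof}[Proof of Theorem~\ref{T.bij}]
Assume \eqref{I.lift}, and let $f$ and $g$ be as in the proof of Theorem~\ref{T.main}. Since $f\circ g$ is close to $\Id_Y$, the map $g$ is finite-to-one. Lemma~\ref{L.Hall} and Hall's theorem, applied to the sets $g^{-1}(B_R(x))$, give a finite $F\subseteq X$ and an injection $f_0\colon X\setminus F\to Y$ with $d(g(f_0(x)),x)$ bounded. Symmetrically, there are a finite $G\subseteq Y$ and an injection $g_0\colon Y\setminus G\to X$ with $\partial(f(g_0(y)),y)$ bounded. Let
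\[
E=\{(x,y)\in X\times Y: y=f_0(x)\text{ or }x=g_0(y)\}.
\]
As $f$ and $g$ are coarse and mutually inverse up to closeness, a bound on either of $d(x,g(y))$ and $\partial(f(x),y)$ gives a bound on the other. So both are bounded on $E$.

Together, $f_0$ and $g_0$ form an injective partial map $\sigma$ of $X\sqcup Y$ into itself, which exchanges the two sides. Its orbits are cycles of even length, infinite chains, and finite chains. Each finite chain ends in $F\cup G$, so there are only finitely many of them. Every other orbit can be partitioned into pairs $\{z,\sigma(z)\}$. These pairs define a bijection $u$ between cofinite subsets of $X$ and $Y$, with graph contained in $E$. Then $u$ is close to a restriction of $f$, and $u^{-1}$ is close to a restriction of $g$. Hence both are coarse, which proves \eqref{I.bij}.

Conversely, let $u\colon\tilde X\to\tilde Y$ witness \eqref{I.bij}. Define $w\colon\ell_2(X)\to\ell_2(Y)$ by $w\delta_x=\delta_{u(x)}$ for $x\in\tilde X$, and $w\delta_x=0$ otherwise. The maps $a\mapsto waw^*$ and $b\mapsto w^*bw$ preserve finite propagation, and $1-w^*w$ and $1-ww^*$ have finite rank. These maps therefore induce mutually inverse isomorphisms of the coronas, and their restrictions to $\ell_\infty(X)$ and $\ell_\infty(Y)$ are diagonal lifts.
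\end{proof}

\section{From forcing axioms to lifts}\label{S.lifts}

Give $\cP(X)$ the topology of the Cantor space $2^X$. An \emph{ideal} on $X$ is a family of subsets closed under taking subsets and finite unions. As in \cite{BFV}, the forcing axioms enter only through the following theorem, which we quote without proof.

\begin{theorem}[McKenney--Vignati]\label{T.MV}
Assume $\OCA$ and $\MA$, and let $\Lambda\colon\roeq(X)\to\roeq(Y)$ be an isomorphism. There are a nonmeager ideal $\SI$ on $X$ and a strongly continuous $^*$-homomorphism $\Phi\colon\ell_\infty(X)\to\cB(\ell_2(Y))$ such that $\pi(\Phi(\chi_T))=\Lambda(\pi(\chi_T))$ for all $T\in\SI$.
\end{theorem}

This is a special case of \cite[Theorem~9.4]{MV}, in the numbering used by \cite{BFV}. The passage from such a $\Phi$ to a diagonal lift is carried out in \cite[\S3 and \S5]{BFV}. The Borel set argument which ends that proof can in fact do all the work, once it is put in the following form.

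\begin{lemma}\label{L.01}
Let $W$ be a locally finite metric space, and let $V$ be either $\cK(\ell_2(W))$ or $\cstu(W)$. Suppose that $\theta\colon\cP(X)\to\cB(\ell_2(W))$ is finitely additive, is continuous for the weak operator topology, and takes compact values on singletons. If $\mathcal G=\{T:\theta(T)\in V\}$ is nonmeager, then $\theta(X)\in V$.
\end{lemma}

\begin{proof}
The space $V$ is the norm closure of an increasing union of weakly closed subspaces $V_n$: use the operators supported on the $n$th set of a finite exhaustion of $W$, or those of propagation at most $n$. Let $D$ be the weakly compact unit ball of $\cB(\ell_2(W))$. Then $V=\bigcap_m\bigcup_n(V_n+\frac1mD)$, and each $V_n+\frac1mD$ is weakly closed. So $\mathcal G$ is Borel.

A Borel subset of $2^X$ which is invariant under finite changes is meager or comeager \cite[Theorem~8.47]{K}. Hence $\mathcal G$ is comeager. Since complementation is a homeomorphism, $\mathcal G$ contains both $T$ and $X\setminus T$ for some $T$. Thus $\theta(X)=\theta(T)+\theta(X\setminus T)\in V$.
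\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.OCA}]
By Theorems~\ref{T.main} and~\ref{T.bij}, it suffices to show that every isomorphism $\Lambda\colon\roeq(X)\to\roeq(Y)$ has a diagonal lift, as the same then applies to $\Lambda^{-1}$. Take $\SI$ and $\Phi$ from Theorem~\ref{T.MV}. The set $F=X\setminus\bigcup\SI$ is finite, since otherwise $\SI$ would be nowhere dense. Replacing $\Phi$ by $k\mapsto\Phi(\chi_{X\setminus F}k)$, we may assume that every $\Phi(e_{xx})$ is compact. We apply Lemma~\ref{L.01} three times, and each time $\mathcal G$ contains $\SI$.

First, $\Phi(\chi_T)\in\cstu(Y)$ for $T\in\SI$. Taking $\theta(T)=\Phi(\chi_T)$ gives $\Phi(1)\in\cstu(Y)$.

Second, we may now pick $c\in\cstu(X)$ with $\Lambda(\pi(c))=\pi(1-\Phi(1))$. For $T\in\SI$ we have $\Lambda(\pi(\chi_Tc))=\pi\big(\Phi(\chi_T)(1-\Phi(1))\big)=0$, so $\chi_Tc$ is compact. Taking $\theta(T)=\chi_Tc$ shows that $c$ is compact. Hence $\pi(\Phi(1))=1$.

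Third, fix $S\subseteq X$ and $b\in\cstu(Y)$ with $\pi(b)=\Lambda(\pi(\chi_S))$. The operator $\theta(T)=\Phi(\chi_T)(\Phi(\chi_S)-b)$ is compact for $T\in\SI$, because $T\cap S\in\SI$. So $\theta(X)$ is compact, and by the second step so is $\Phi(\chi_S)-b$.

Thus $\pi\circ\Phi$ and $\Lambda\circ\pi$ agree on all projections of $\ell_\infty(X)$, and hence on $\ell_\infty(X)$. In particular $\Phi$ takes values in $\cstu(Y)$, and it is a diagonal lift.
\end{proof}

\section{Concluding remarks}

For uniformly locally finite spaces, every isomorphism $\cstu(X)\to\cstu(Y)$ is implemented by a unitary \cite[Lemma~3.1]{SW}. It therefore induces an isomorphism of the coronas which is liftable on diagonals. So \S\ref{S.Higson} and \S\ref{S.main} also give a short proof, in ZFC, of the rigidity theorem for uniform Roe algebras \cite[Theorem~1.2]{BBFKVW}.

Our argument describes $\Lambda$ only on the center. It does not address the question, posed at the end of \cite{BFV}, of whether $\Lambda$ itself lifts to an isomorphism between the uniform Roe algebras of cofinite subspaces.

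\end{document}
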